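\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\overline{\mathbb{Q}}}
\newcommand{\kk}{\overline{k}}

\title[Hyperelliptic curves of even genus]{Hyperelliptic curves of even genus mapping to abelian varieties and a theorem of Gazaki and Love}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian surface isogenous to a product of elliptic curves over an algebraically closed subfield of $\C$. Gazaki and Love proved that, for infinitely many $g$, infinitely many non-isomorphic hyperelliptic curves of genus $g$ map birationally into $A$ and continue to do so after every isogeny. We give a short elementary proof, valid over every algebraically closed field of characteristic $0$. Our curves come from a single chord construction on a plane cubic. Their genus is large because they are branched over torsion points, and it is even, which forces the statement about isogenies.
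\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ denotes an algebraically closed field of characteristic $0$. A conjecture of Beilinson predicts that a zero-cycle on a smooth projective variety over $\QQ$ is rationally trivial as soon as its degree and its Albanese image vanish. For an abelian surface $A$, Gazaki and Love showed that many of the predicted rational equivalences come from hyperelliptic curves in $A$ (\cite[Theorem 1.2]{GL}). This makes it desirable to have a large supply of such curves, no two of which are identified by an isogeny. Their main theorem provides one, and our aim is to give a simpler proof of it.

\begin{thm}[cf.~Theorem \ref{main}]\label{main:intro}
Let $A/\kk$ be an abelian surface isogenous to a product of elliptic curves. There are infinitely many even integers $g\geq 2$ with the following property. Infinitely many pairwise non-isomorphic hyperelliptic curves $H$ of genus $g$ admit a morphism $f\colon H\to A$ which carries the hyperelliptic involution to negation, and for which $\mu\circ f$ is birational onto its image whenever $\mu$ is an isogeny from $A$.
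\end{thm}

For $\kk\hookrightarrow\C$, and without the word ``even'', this is \cite[Theorem 1.3]{GL}. The curves in \cite{GL} lie over sections of Inose's pencil, an elliptic fibration on the Kummer surface of a product $E\times E'$. Their genus is estimated by an intersection computation in the Mordell--Weil lattice, together with the analytic bound of Ulmer and Urz\'ua \cite{UU} on tangencies with the Betti foliation. A case analysis excludes invariance under $2$-torsion translations, and a finiteness theorem of Tamme \cite{Tamme} separates the isomorphism classes.

We use different curves, for which none of these tools is needed. Start with a genus $2$ curve in $E\times E'$, multiply its first coordinate by an even integer $n$, and pass to the Kummer surface. The fibers of Inose's pencil are plane cubics through the origin. Replace each point of the curve by the third point in which its fiber meets the line joining it to the origin, and pull back to $E\times E'$. The result is an explicit hyperelliptic curve $H$. Evaluating one formula shows that the points of $E[n\pm1]$ contribute $2n^2$ branch points and that the genus of $H$ is even. A hyperelliptic curve of even genus has no fixed-point-free automorphism, which takes care of all isogenies at once. Finally, a cross-ratio of four of the known branch points separates the isomorphism classes.

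\subsection{Relation to earlier work}
From \cite{GL} we take the use of Inose's pencil, and the plan of confining the genus to an interval and then moving in an isogeny class. The reduction to $2$-torsion translations in Lemma \ref{even} is also theirs (\cite[Section 3.3]{GL}); we reprove it in a few lines. The fact behind it, that a fixed-point-free automorphism of a hyperelliptic curve is an involution, is classical (see \cite[Section 2.3]{BGS} for a recent use). The genus $2$ curve goes back to Legendre and Jacobi. Bogomolov and Tschinkel \cite{BT} obtain rational curves on Kummer surfaces by applying endomorphisms to a genus $2$ curve. Alternating between the group law of $E$ and that of the plane cubics is a known way of spreading rational points on these surfaces; see Kuwata--Wang \cite{KW} and Gvirtz \cite{Gvirtz}. No result of these papers is assumed below. We need only the Riemann--Hurwitz formula, the uniqueness of the hyperelliptic map, and basic facts on elliptic curves from \cite[Chapter III]{Silverman}.

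\section{Producing curves of even genus}

A \emph{hyperelliptic curve} is a smooth projective connected curve $H$ of genus at least $2$ admitting a map $H\to\PP^1$ of degree $2$. This map is unique up to automorphisms of $\PP^1$. In particular, its involution $\iota$ commutes with every automorphism of $H$. We use the terminology of \cite{GL}.

\begin{defn}
A morphism $f$ from a hyperelliptic curve to an abelian variety is \emph{compatible} if it is birational onto its image and satisfies $f\circ\iota=-f$.
\end{defn}

We prove the following form of Theorem \ref{main:intro}, which contains the general statement \cite[Theorem 3.2]{GL}.

\begin{thm}\label{main}
Let $E,E'$ be elliptic curves and $A$ an abelian variety over $\kk$, and let $\psi\colon E\times E'\to A$ be a homomorphism with finite kernel. For every even $n\geq2$ there is an even $g$ with $n^2\leq g\leq 12n^2+6$ for which the following holds. Infinitely many pairwise non-isomorphic hyperelliptic curves $H$ of genus $g$ admit a morphism $f\colon H\to A$ such that $\mu\circ f$ is compatible for every isogeny $\mu\colon A\to B$.
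\end{thm}

For $a,b\in\kk\setminus\{0,1\}$ put
\[F(W)=W(W-1)(W-a),\qquad G(W)=W(W-1)(W-b),\]
and let $E_a$ and $E_b$ be the Legendre curves $w^2=F(z)$ and $w^2=G(z)$. The theorem is deduced in Section \ref{sec:proof} from the next proposition, which we prove in Sections \ref{sec:chord} and \ref{sec:genus}.

\begin{prop}\label{construction}
Fix $a\in\kk\setminus\{0,1\}$ and an even integer $n\geq2$. To all but finitely many $b\in\kk$ one can attach a hyperelliptic curve $H_b$ in such a way that:
\begin{enumerate}
\item the genus $g$ of $H_b$ is even, and $n^2\leq g\leq 12n^2+6$;
\item there is a compatible map $f_b\colon H_b\to E_a\times E_b$;
\item each isomorphism class of curves contains $H_b$ for only finitely many $b$.
\end{enumerate}
\end{prop}

\subsection{The chord construction}\label{sec:chord}

Write multiplication by $n$ on $E_a$ as
\[[n](z,w)=(x(z),\,r(z)w),\qquad x,r\in\kk(z).\]
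Then $x$ has degree $n^2$ and $F(x)=r^2F(z)$. Since $[n]$ multiplies the differential $dz/w$ by $n$, we also have $dx/dz=nr$. Set $s=z/x\in\kk(z)$, and let $S$ be the set of $z$-coordinates of the nonzero points $P\in E_a(\kk)$ with $nP=\pm P$.

\begin{lem}\label{torsion}
The set $S$ has $n^2$ elements and is disjoint from $\{0,1,a\}$. At every point of $S$ the function $s-1$ has a simple zero. At $z=a$ the function $x$ has a simple pole, and so $s$ has a simple zero.
\end{lem}

\begin{proof}
The integers $n-1$ and $n+1$ are odd and coprime. Hence there are $(n-1)^2+(n+1)^2-2=2n^2$ points $P$ as above, and none has order $2$. This gives the first claim. For $z_0\in S$ we have $x(z_0)=z_0\neq0$ and $r(z_0)=\pm1$. Thus $z-x$ has derivative $1\mp n\neq0$ at $z_0$, and $s-1=(z-x)/x$ has a simple zero there. Finally, $[n]$ is \'etale and sends $(a,0)$ to the identity. So $x$, viewed as a function on $E_a$, has a double pole at $(a,0)$, where $z-a$ has a double zero.
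\end{proof}

From now on we assume that
\begin{equation}\label{generic}
b\notin\{0,1,a\},\qquad G(a)\neq a^3,\qquad x(b),\ \frac1{s(b)}\notin\{0,1,a,\infty\}.
\end{equation}
This excludes only finitely many $b$, because $G(a)=a(a-1)(a-b)$, and $x,s$ are non-constant functions that do not depend on $b$. Define two elements of $\kk(z)$ by
\[T=\frac{G(z)}{F(x)}=\frac{z-b}{(z-a)\,r^2},\qquad c=T-s^3.\]
For $z_0\in S$ we have $c(z_0)=(a-b)/(z_0-a)\neq0$, so in particular $c\neq0$. The polynomial $TF(W)-G(sW)\in\kk(z)[W]$ is therefore a cubic with leading coefficient $c$. It vanishes at $W=0$ and at $W=x$. Let $X\in\kk(z)$ be its third root, so that
\begin{equation}\label{cubic}
TF(W)-G(sW)=c\,W(W-x)(W-X).
\end{equation}
Geometrically, $(X,sX)$ is the third point of the plane cubic $TF(x_1)=G(x_2)$ on the line through $(0,0)$ and $(x,z)$. Setting $W=1$ in \eqref{cubic} gives
\begin{equation}\label{key}
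X-1=\frac{s(s-1)(s-b)}{c\,(1-x)}.
\end{equation}

\begin{lem}\label{orders}
The function $F(X)\in\kk(z)$ has order $1$ at every point of $S$, order $-3$ at $a$, and order $0$ at $b$. Moreover, $\deg X\leq 3n^2+2$.
\end{lem}

\begin{proof}
At $z_0\in S$ the functions $s$, $s-b$, $c$ and $1-x$ take the finite nonzero values $1$, $1-b$, $c(z_0)$ and $1-z_0$. By Lemma \ref{torsion} and \eqref{key}, $X-1$ has a simple zero at $z_0$. Hence so does $F(X)$.

At $z=a$ the function $cx^3=G(z)x^3/F(x)-z^3$ takes the value $G(a)-a^3\neq0$, so $c$ has order $3$. By \eqref{key}, $X-1$ has order $1-3+1=-1$. Hence $F(X)$ has order $-3$.

At $z=b$ we have $T=0$, $c=-s^3\neq0$ and $1-x=(s-b)/s\neq0$. So \eqref{key} gives $X(b)=1/s(b)$, and $F(X(b))$ is finite and nonzero by \eqref{generic}.

Lastly, put $p=(x-1)(x-a)$ and $q=(z-1)(z-b)$, so that $T=sq/p$. The coefficient of $W$ in \eqref{cubic} gives
\begin{equation}\label{explicit}
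X=\frac{aT-bs}{cx}=\frac{x\,(aq-bp)}{x^2q-z^2p}.
\end{equation}
The last numerator and denominator are polynomials of degree at most $3$ in $x$ and at most $2$ in $z$. Therefore $\deg X\leq3\deg x+2=3n^2+2$.
\end{proof}

\subsection{The curve $H_b$ and its genus}\label{sec:genus}

\begin{proof}[Proof of Proposition \ref{construction}]
Let $\PP^1_u\to\PP^1_z$ be the double cover given by
\[u^2=\frac{z-b}{z-a},\qquad\text{that is,}\qquad z=\frac{au^2-b}{u^2-1}.\]
It is branched exactly over $a$ and $b$. We define $H_b$ to be the smooth projective curve with function field $\kk(u,y)$, where
\[y^2=F(X).\]

(1) Let $\Sigma\subset\PP^1_z$ be the set of points at which $F(X)$ has odd order. Its cardinality is even, since a principal divisor has degree $0$. By Lemma \ref{orders}, $\Sigma$ contains $S\cup\{a\}$ and does not contain $b$. It is also contained in $X^{-1}(\{0,1,a,\infty\})$. Since $n$ is even, we obtain
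\[n^2+2\leq|\Sigma|\leq4(3n^2+2).\]
The points of $\PP^1_u$ at which $F(X)$ has odd order are exactly the $2|\Sigma|-2$ preimages of $\Sigma\setminus\{a\}$. Thus $H_b\to\PP^1_u$ is a double cover branched at these points. By Riemann--Hurwitz its genus is $g=|\Sigma|-2$, which proves (1).

(2) Put $t=u/r$, so that $t^2=T$. Setting $W=X$ in \eqref{cubic} gives $(ty)^2=G(sX)$. Hence
\[f_b=\bigl((X,y),\,(sX,ty)\bigr)\]
defines a morphism $H_b\to E_a\times E_b$. The involution $\iota$ fixes $u$ and negates $y$, so $f_b\circ\iota=-f_b$. The function field of the image is $L=\kk(X,y,sX,ty)$. It contains $s$ and $t$, and hence $T$ and $c$. By \eqref{explicit} it contains $x=(aT-bs)/(cX)$. It then contains $z=sx$, and finally $u=t\,r(z)$. So $L=\kk(H_b)$, and $f_b$ is compatible.

(3) Fix distinct $z_1,z_2\in S$; note that $S$ does not depend on $b$. Among the branch points of $H_b\to\PP^1_u$ are the four points $\pm u_1,\pm u_2$ lying over $z_1,z_2$. With $\rho=u_1/u_2$, the cross-ratio of $(u_1,-u_1,u_2,-u_2)$ is
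\[\left(\frac{\rho-1}{\rho+1}\right)^2,\qquad\text{and}\qquad\rho^2=\frac{z_2-a}{z_1-a}\cdot\frac{z_1-b}{z_2-b}.\]
The cross-ratios of quadruples of branch points of a hyperelliptic curve form a finite set that depends only on its isomorphism class. A given class therefore allows only finitely many values of $\rho$, and $\rho$ determines $b$.
\end{proof}

\subsection{Even genus and isogenies}

\begin{lem}\label{even}
Let $H$ be a hyperelliptic curve of even genus and $f\colon H\to A$ a compatible map to an abelian variety. Then $\mu\circ f$ is compatible for every homomorphism of abelian varieties $\mu\colon A\to B$ with finite kernel.
\end{lem}

\begin{proof}
Let $C=f(H)$, and suppose that $C+e=C$ for some nonzero $e\in A(\kk)$. Since $H$ is the normalization of $C$, there is an automorphism $\sigma$ of $H$ with $f\circ\sigma=f+e$. It has no fixed point, as $e\neq0$. Because $\sigma$ commutes with $\iota$, we have
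\[-f-e=f\circ\iota\circ\sigma=f\circ\sigma\circ\iota=-f+e.\]
Thus $2e=0$, so $f\circ\sigma^2=f$ and $\sigma^2=1$. Now $H\to H/\langle\sigma\rangle$ is an \'etale double cover, and Riemann--Hurwitz shows that $H$ has odd genus. This is a contradiction.

It follows that $C\cap(C+e)$ is finite for each of the finitely many nonzero $e\in\ker\mu$. So $\mu|_C$ is injective outside a finite set, and in characteristic $0$ this makes it birational onto its image. Finally, $\mu\circ f\circ\iota=-\mu\circ f$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Choose $a$ with $E\simeq E_a$. We use the standard fact that the isogeny class of $E'$ contains infinitely many isomorphism classes.\footnote{For each elliptic curve $E''$, the degree is a positive definite quadratic form on the lattice $\operatorname{Hom}(E',E'')$, whose rank is at most $2$. If $E'$ had only finitely many quotients up to isomorphism, it would therefore have $O(N)$ subgroups of order at most $N$. But for every $d$, the elements $(1,j)$ of $(\Z/d\Z)^2\simeq E'[d]$ generate $d$ distinct subgroups of order $d$.}
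Thus there are infinitely many $b$ for which Proposition \ref{construction} applies and an isogeny $\varphi_b\colon E_b\to E'$ exists. For each of them, let $f$ be the composition
\[H_b\xrightarrow{\ f_b\ }E_a\times E_b\xrightarrow{\ 1\times\varphi_b\ }E\times E'\xrightarrow{\ \psi\ }A.\]
If $\mu\colon A\to B$ is an isogeny, then $\mu\circ\psi\circ(1\times\varphi_b)$ has finite kernel, so $\mu\circ f$ is compatible by Lemma \ref{even}. By Proposition \ref{construction}(3), these curves $H_b$ lie in infinitely many isomorphism classes. Their genera are even integers in $[n^2,12n^2+6]$, so infinitely many of the classes share the same genus. \qed

\medskip

Letting $n$ grow gives Theorem \ref{main:intro}. Since $H$ is the normalization of $(\mu\circ f)(H)$, two non-isomorphic curves in the collection cannot have the same image under isogenies from $A$.

\subsection{An explicit example}

For $n=2$ the duplication formula gives
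\[x=\frac{(z^2-a)^2}{4z(z-1)(z-a)},\]
and $S$ is the set of roots of the $3$-division polynomial $3z^4-4(a+1)z^3+6az^2-a^2$. The curve $H_b$ is the smooth model of $y^2=X(X-1)(X-a)$, where
\[X=x\cdot\frac{a(z-1)(z-b)-b(x-1)(x-a)}{x^2(z-1)(z-b)-z^2(x-1)(x-a)},\qquad z=\frac{au^2-b}{u^2-1}.\]
For larger $n$ only the function $x$ changes. In particular, $H_b$ and $f_b$ are always defined over $\mathbb{Q}(a,b)$.

\end{document}
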